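\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{asu}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{font=\normalfont}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\atm}{\mathrm{atm}}
\newcommand{\ocn}{\mathrm{ocn}}
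\newcommand{\va}{v_{\atm}}
\newcommand{\me}{\mathrm{e}}
\newcommand{\nH}{\nabla_{\mathrm{H}}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\newcommand{\dvH}{\dv_{\mathrm{H}}}

\title[Geophysical flows and sea ice: global solutions and blow-up]{Geophysical Flows Coupled to Sea Ice with and without Diffusion: Global Solutions and Finite-Time Blow-Up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This article studies the atmosphere-sea ice-ocean model of Binz, Brandt and Hieber for arbitrary nonnegative diffusivities of the ice thickness and compactness. Strong solutions exist locally, uniformly as the diffusivities vanish. They are global, with the wind stress retained, near all drifting equilibria whose Reynolds number is below $\pi^2$. Without diffusion, these equilibria form an infinite-dimensional family that contains ice covers far from constant. Global existence fails for general data: for the unforced model without diffusion, we construct strong solutions whose strain rate blows up like $(T-t)^{-1/2}$ while thickness and compactness stay arbitrarily close to constants.
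\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The mathematical theory of coupled climate models goes back to Lions, Temam and Wang \cite{LTW}, who linked two systems of primitive equations across the sea surface. For a single such system, Cao and Titi \cite{CT} proved that strong solutions are global for data of any size. An $L^q$-theory is due to Hieber and Kashiwabara \cite{HK} and to Giga, Gries, Hieber, Hussein and Kashiwabara \cite{GGHHK}.

In polar regions, air and water are separated by sea ice. Hibler's model \cite{Hib} describes the ice by a momentum equation with a viscous-plastic stress and by two balance laws for the thickness and the compactness. The balance laws are transport equations, to which a small diffusion is added for numerical stability. For a regularized stress and positive diffusion, Brandt, Disser, Haller-Dintelmann and Hieber \cite{BDHH} obtained local strong solutions, and global ones near constants. Without diffusion, local well-posedness was shown by Liu, Thomas and Titi \cite{LTT} for a modified stress and by Brandt \cite{Bra} for the stress used here. For landfast ice, Brandt and Mehlmann \cite{BM} likewise prove a global result with diffusion and a local one without. Further existence results treat the momentum equation with prescribed thickness and compactness \cite{DD,DGH,Sch,KL}.

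Binz, Brandt and Hieber \cite{BBH} placed Hibler's model between an atmosphere and an ocean governed by the primitive equations. For this CIAO-model they proved local strong well-posedness, as well as global well-posedness near constant states at rest when the wind stress is switched off. Both theorems require positive diffusivities. This leaves two questions. Does the theory survive without diffusion? And are strong solutions global for all data, as in \cite{CT}, at least as long as thickness and compactness remain in their physical range?

We answer the first question affirmatively and, for the model without diffusion, the second one negatively. Theorem~\ref{thm:local} gives local well-posedness for all nonnegative diffusivities, uniformly as they tend to zero. Theorem~\ref{thm:global} gives global solutions near wind-driven drift states for an explicit range of winds. In the absence of diffusion, only the ice strength has to be nearly constant, whereas thickness and compactness may vary strongly. Theorem~\ref{thm:blowup} shows that the strain rate can become infinite in finite time. To our knowledge, neither global strong solutions near equilibrium nor such a singularity were known for Hibler's model without diffusion, with or without coupling.

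Our approach is the following. For the first two theorems, we combine maximal regularity for the velocities with transport estimates for the scalars. The decay of the ice strength comes from two devices of compressible fluid mechanics: a modified energy in the spirit of Matsumura and Nishida \cite{MN}, and the effective flux or velocity of Hoff \cite{Hof} and Haspot \cite{Has}. The shear in the ocean is handled by the classical Reynolds--Orr energy argument.

The singularity has a different background. Gray and Killworth \cite{GK} and Gray \cite{Gra} found that the plastic equations lose hyperbolicity in uniaxial divergent flow, see also \cite[Section~6]{KL}. Regularizing the stress restores well-posedness, but the resulting viscosity decays like the inverse cube of the strain rate, and we show that this is too weak to prevent blow-up. We start from an explicit singular solution of the linearized plastic problem, in which the ocean appears at leading order through its Dirichlet-to-Neumann operator. We correct it by prescribing the velocity at the initial time and the thickness at the final time. Treating an ill-posed evolution as a boundary value problem in time is an idea from the work on vortex sheets by Duchon and Robert \cite{DR} and by Caflisch and Orellana \cite{CO}. The additional difficulty here is a viscous term of higher order that degenerates at the singular point.

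Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:main} contains the model and the three theorems. After the linear theory in Section~\ref{sec:lin}, the local and the global result are proved in Sections~\ref{sec:local} and~\ref{sec:global}. Section~\ref{sec:fb} treats the boundary value problem in time, and Section~\ref{sec:blowup} completes the construction of the singularity.

\section{Preliminaries}\label{sec:prelim}

Let $\T=\R/\mathbb{Z}$ and $G=\T^2$. The atmosphere occupies the layer $\Omega_\atm=G\times(\kappa_2,h_\atm)$ and the ocean the layer $\Omega=G\times(-\ell,0)$. The horizontal velocities of air, water and ice are $\va$, $v$ and $u$, and $\bv=(\va,v,u)$. Thickness and compactness are collected in $\eta=(h,a)$, which takes values in
\[
\cO=(\kappa_1,\kappa_2)\times(0,1),\qquad 0<\kappa_1<\kappa_2 .
\]
The index H marks horizontal derivatives and is dropped for functions on $G$. We write $\|\cdot\|_q$ for spatial $L^q$-norms, and $f\simeq g$ if $cg\le f\le Cg$ with constants $c,C>0$.

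On a layer $G\times(z_0,z_1)$, let $\overline v$ be the vertical average of $v$. Let $L^q_{\overline\sigma}$ be the space of $L^q$-fields with $\dvH\overline v=0$, and $\cP$ the hydrostatic Helmholtz projection onto it. The vertical velocity and the convection term are
\[
w(v)=-\int_{z_0}^z\dvH v\dd z',\qquad B(v,v')=v\cdot\nH v'+w(v)\partial_zv'.
\]
If $\dvH\overline v=0$, then $w(v)$ vanishes at $z_0$ and $z_1$, and $\int B(v,v')\cdot v'=0$.

Unless stated otherwise, $p,q\in(1,\infty)$ and $s$ satisfy
\begin{equation}\label{eq:pq}
\frac1p+\frac1q<\frac12,\qquad 1+\frac2q<s<2-\frac2p .
\end{equation}
Then the embeddings $B^{2-2/p}_{qp}\hookrightarrow H^{s,q}$, $H^{s,q}(G)\hookrightarrow C^1(G)$ and $W^{1,q}(G)\hookrightarrow C(G)$ are compact. On a layer, $H^{s-1,q}\hookrightarrow L^q_zH^{s-1,q}(G)\hookrightarrow L^2_zL^\infty(G)$. Together with the trace theorem, this gives
\begin{equation}\label{eq:emb}
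\|v\|_\infty+\|w(v)\|_\infty+\|\nabla v\|_{L^2_zL^\infty(G)}+\|\partial_zv|_{z=z_1}\|_q\le C\|v\|_{H^{s,q}},
\qquad \|B(v,v)\|_q\le C\|v\|_{H^{s,q}}^2 .
\end{equation}

We use the following known results. Part (a) follows from \cite[Section~3]{GGHHK}, since the operator has compact resolvent and its only possible nonnegative eigenvalue is $0$, with constant eigenfunctions. For (b), see \cite[Section~5]{DHP} and \cite[Chapter~6]{PS}.

\begin{prop}\label{prop:known}
Let $p,q\in(1,\infty)$ be arbitrary.
\begin{enumerate}[(a)]
\item The hydrostatic Stokes operator $\cP\Delta$, defined on the fields in $W^{2,q}\cap L^q_{\overline\sigma}$ with homogeneous Dirichlet or Neumann conditions, generates an analytic semigroup and has maximal $L^p$-regularity on bounded intervals. In the Dirichlet case, and in the Neumann case on fields of mean zero, there is $\omega_0>0$ such that $\cP\Delta+\omega$ has maximal $L^p$-regularity on $\R_+$ for $0\le\omega\le\omega_0$.
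\item Let $\cA=\sum\cA_{jk}(x)\partial_j\partial_k$ be a strongly elliptic system on $G$ with continuous coefficients. For large $\lambda_0$, the operator $\cA-\lambda_0$ with domain $W^{2,q}(G)^2$ has maximal $L^p$-regularity on $\R_+$. The constants are uniform on compact sets of such coefficients.
\end{enumerate}
\end{prop}

\section{Main Results for the Coupled System}\label{sec:main}

Let $\D u=\frac12(\nabla u+\nabla u^\top)$. For constants $e>1$ and $\delta,p^*,c_*>0$, the regularized ice stress is
\[
\sigma=P(\eta)\Bigl(\Sigma(\D u)-\tfrac12\mathrm I\Bigr),\qquad P(h,a)=p^*h\exp(-c_*(1-a)),
\]
where, for symmetric matrices $\xi$,
\[
\Sigma(\xi)=\frac{\mathbb S\xi}{2\sqrt{\delta+\mathbb S\xi:\xi}},\qquad \mathbb S\xi=2e^{-2}\xi+(1-e^{-2})(\tr\xi)\mathrm I .
\]
The Cauchy--Schwarz inequality for the form $\mathbb S$ yields
\begin{equation}\label{eq:ell}
\Sigma'(\xi)\xi':\xi'\ge\frac{\delta\,|\xi'|^2}{e^2(\delta+\mathbb S\xi:\xi)^{3/2}} .
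\end{equation}
The wind stress is $\tau(V)=\rho_\atm C_\atm|V|R_\atm V$, with $\rho_\atm C_\atm\ge0$ and a rotation $R_\atm$. With the ice density $\rho>0$ and the viscosity $\mu>0$, the model of \cite{BBH} is
\begin{equation}\label{eq:sys}
\left\{
\begin{aligned}
\partial_t\va-\Delta\va+B(\va,\va)+\nH\pi_\atm&=f_\atm,\qquad \dvH\overline{\va}=0,&&\text{in }\Omega_\atm,\\
\partial_tv-\Delta v+B(v,v)+\nH\pi&=f_\ocn,\qquad \dvH\overline v=0,&&\text{in }\Omega,\\
\rho h(\partial_tu+u\cdot\nabla u+g\nabla H)&=\dv\sigma+\tau(\va|_{z=\kappa_2})-\mu\partial_zv|_{z=0},&&\text{in }G,\\
\partial_th+\dv(hu)-d_h\Delta h&=S_h(\eta),&&\text{in }G,\\
\partial_ta+\dv(au)-d_a\Delta a&=S_a(\eta),&&\text{in }G.
\end{aligned}\right.
\end{equation}
The pressures are periodic and independent of $z$, and the boundary and coupling conditions are
\begin{equation}\label{eq:bc}
\partial_z\va=0\ \text{ on }\partial\Omega_\atm,\qquad v|_{z=-\ell}=0,\qquad v|_{z=0}=u .
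\end{equation}
We admit all $d=(d_h,d_a)\in[0,\infty)^2$.

Let $\cX_0=L^q_{\overline\sigma}(\Omega_\atm)\times L^q_{\overline\sigma}(\Omega)\times L^q(G)^2$, and let $\cX_1$ consist of the elements of class $W^{2,q}$ that satisfy \eqref{eq:bc}. We set
\[
\cX_\gamma=(\cX_0,\cX_1)_{1-1/p,p}\hookrightarrow B^{2-2/p}_{qp},\qquad \E_T=W^{1,p}(0,T;\cX_0)\cap L^p(0,T;\cX_1).
\]
The norms $\|\cdot\|_\gamma$ and $\|\cdot\|_{\E_T}$ are also used for components of $\bv$. Recall that $\E_T\hookrightarrow C([0,T];\cX_\gamma)$, and that $\sup_t\|\bv(t)\|_\gamma\le C(\|\bv\|_{\E_T}+\|\bv(0)\|_\gamma)$ with $C$ independent of $T$. A \emph{strong solution} on $[0,T]$ is a pair $\bv\in\E_T$, $\eta\in C([0,T];W^{1,q}(G;\cO))$ solving \eqref{eq:sys}, the last two equations in the sense of distributions.

\begin{asu}\label{asu}
The initial data satisfy $\bv_0\in\cX_\gamma$ and $\eta_0\in W^{1,q}(G;\cO)$. The forces $f_\atm$, $f_\ocn$ and $\nabla H$ belong to $L^p_{\mathrm{loc}}([0,\infty);L^q)$, and $S=(S_h,S_a)$ is locally Lipschitz on $\cO$.
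\end{asu}

The thermodynamic terms of \cite{BBH} satisfy this assumption. Our first result is local.

\begin{thm}\label{thm:local}
Let Assumption~\ref{asu} hold, and let $D>0$.
\begin{enumerate}[(a)]
\item There is $T>0$ such that, for every $d\in[0,D]^2$, problem \eqref{eq:sys}, \eqref{eq:bc} has a unique strong solution $(\bv^d,\eta^d)$ on $[0,T]$. The time $T$ and the norm of the solution are controlled by $D$, bounds for the data and the forces, and a compact subset of $\cO$ containing $\eta_0(G)$. On such sets of initial data, the solution map is Lipschitz from $L^2$ to $C([0,T];L^2)$.
\item We have $\sup_{t\le T}\|(\bv^d,\eta^d)(t)-(\bv^0,\eta^0)(t)\|_2\le C|d|^{1/2}$.
\item If the maximal existence time $t_+$ is finite, then on $[0,t_+)$ either $\eta$ leaves every compact subset of $\cO$, or $\|\bv\|_\gamma+\|\eta\|_{W^{1,q}}$ is unbounded.
\end{enumerate}
\end{thm}

We call the system \emph{unforced} if $f_\atm$, $f_\ocn$, $\nabla H$ and $S$ vanish. The wind stress is always kept. For $V\in\R^2$, put
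\[
U=\frac\ell\mu\tau(V),\qquad \bv_V=\Bigl(V,\bigl(1+\tfrac z\ell\bigr)U,U\Bigr),\qquad
\cG(\eta)=\begin{cases}\nabla [P(\eta)],&d=0,\\ \nabla\eta,&d\ne0.\end{cases}
\]
If $\cG(\eta_*)=0$, then $(\bv_V,\eta_*(x-Ut))$ solves the unforced system. In this \emph{drifting equilibrium}, the ice moves rigidly on a Couette flow with Reynolds number $\ell|U|$. For $d=0$, the profile $\eta_*$ may be any $W^{1,q}$-map into a level curve of $P$.

\begin{thm}\label{thm:global}
Consider the unforced system with $d\in[0,\infty)^2$. Let $K\subset\cO$ be compact, $M>0$ and $0\le R_0<\pi^2$. Then there are $\epsilon_0,\omega,C>0$ with the following property. Let $(\bv_0,\eta_0)$ be as in Assumption~\ref{asu}, let $V$ be the mean value of $v_{\atm,0}$, and suppose that
\[
\eta_0(G)\subset K,\qquad \|\eta_0\|_{W^{1,q}}+|V|\le M,\qquad \ell|U|\le R_0,\qquad
\epsilon:=\|\bv_0-\bv_V\|_\gamma+\|\cG(\eta_0)\|_q\le\epsilon_0 .
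\]
Then $t_+=\infty$, and there is $\eta_\infty\in W^{1,q}(G;\cO)$ with $\cG(\eta_\infty)=0$ such that, for all $t\ge0$,
\[
\|\bv(t)-\bv_V\|_\gamma+\|\cG(\eta(t))\|_q+\|\eta(t,\cdot+Ut)-\eta_\infty\|_q\le C\epsilon\,\me^{-\omega t},\qquad \|\eta(t)\|_{W^{1,q}}\le C .
\]
\end{thm}

The third result shows that the smallness condition cannot be removed, and that the second alternative in Theorem~\ref{thm:local}(c) occurs without the first.

\begin{thm}\label{thm:blowup}
Consider the unforced system with $d=0$ and arbitrary values of the other parameters. Let $\eta_*\in\cO$ be constant, and let $\epsilon>0$. Then there are $T\in(0,\epsilon)$ and initial data with
\[
v_{\atm,0}=0,\qquad v_0,u_0\in C^2,\qquad \eta_0\in C^1,\qquad \|v_0\|_{H^1}+\|u_0\|_{C^{1/2}}\le\epsilon,
\]
such that the following holds for all $p,q$ as in \eqref{eq:pq}. The data satisfy Assumption~\ref{asu}, the maximal existence time is $t_+=T$, and
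\[
\|\eta(t)-\eta_*\|_{C^{1/2}(G)}\le\epsilon,\qquad \|\nabla u(t)\|_\infty\simeq(T-t)^{-1/2}\qquad\text{for }0\le t<T .
\]
\end{thm}

\begin{rem}
(a) If $d_h,d_a>0$ and $\eta_0\in B^{2-2/p}_{qp}$, maximal regularity of the heat equation puts $\eta$ into $W^{1,p}(0,T;L^q)\cap L^p(0,T;W^{2,q})$. Hence Theorem~\ref{thm:local} contains \cite[Theorem~3.2]{BBH}. The setting of \cite[Theorem~3.4]{BBH} is the case $d_h,d_a>0$, $C_\atm=0$ of Theorem~\ref{thm:global}.

(b) In Theorem~\ref{thm:blowup}, $\int_0^T\|\nabla u\|_\infty\dd t$ is finite. This quantity therefore gives no continuation criterion.

(c) The first alternative in Theorem~\ref{thm:local}(c) occurs for every $d$, for a simple reason. If $S=0$, the proof of Theorem~\ref{thm:local} also works with $(0,\infty)^2$ in place of $\cO$. If $a_0\equiv1$ and $\dv u_0\not\equiv0$, then $a$ keeps mean $1$ without staying constant, so it exceeds $1$. By continuous dependence, the same happens for constants $a_0$ slightly below $1$.

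(d) We do not decide whether blow-up inside $\cO$ is possible for $d\ne0$, or for data of class $C^\infty$. The threshold $\pi^2$ is not claimed to be optimal.
\end{rem}

\section{The Linear Problems}\label{sec:lin}

As in \cite[Section~7]{BBH}, we lift boundary values by $\chi(z)=1+4z/\ell+3z^2/\ell^2$. It satisfies $\chi(0)=1$, $\chi(-\ell)=0$ and $\overline\chi=0$.

\begin{lem}\label{lem:lin}
Let $p,q\in(1,\infty)$ be arbitrary.
\begin{enumerate}[(a)]
\item Given $u$ with finite $\E_T$-norm, $f\in L^p(0,T;L^q)$ and $v_0$ with $(0,v_0,u(0))\in\cX_\gamma$, the problem
\[
\partial_tv-\Delta v+\nH\pi=f,\quad \dvH\overline v=0,\quad v|_{z=-\ell}=0,\quad v|_{z=0}=u,\quad v(0)=v_0
\]
has a unique solution. For $0\le\omega\le\omega_0$ and with $C$ independent of $T$,
\[
\|\me^{\omega t}v\|_{\E_T}\le C\bigl(\|(v_0,u(0))\|_\gamma+\|\me^{\omega t}f\|_{L^pL^q}+\|\me^{\omega t}u\|_{\E_T}\bigr).
\]
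\item Let $\cA$ be strongly elliptic with coefficients in $C([0,T]\times G)$, and let $b_1,b_2$ be bounded. Then
\[
\partial_tv-\Delta v+b_1\cdot\nabla v+\nH\pi=f,\qquad \partial_tu-\cA u+b_2\partial_zv|_{z=0}=f',
\]
with the side conditions of (a), has a unique solution of finite $\E_T$-norm for all $f,f'\in L^p(0,T;L^q)$ and all initial values with $(0,v_0,u_0)\in\cX_\gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), apply Proposition~\ref{prop:known}(a) to $v-\chi u$. If $b_1=0$, $b_2=0$ and $\cA$ is independent of $t$, then (b) follows by solving first for $u$ and then for $v$. The terms with $b_1$ and $b_2$ are bounded in $L^q$ by $\alpha\|v\|_{W^{2,q}}+C_\alpha\|v\|_q$ for every $\alpha>0$. The general case thus follows from a Neumann series on short time intervals.
\end{proof}

\begin{lem}\label{lem:transport}
Let $u\in L^p(0,T;W^{2,q})$, $\eta_0\in W^{1,q}$, and let $S$ be Lipschitz on $\R^2$, with $L_S=|S(0)|+\operatorname{Lip}S$. The last two equations of \eqref{eq:sys} have a unique solution $\eta\in C([0,T];W^{1,q})$. With $C$ independent of $d$,
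\[
1+\|\eta(t)\|_{W^{1,q}}\le(1+\|\eta_0\|_{W^{1,q}})\exp\Bigl(C\int_0^t\bigl(L_S+\|u\|_{W^{2,q}}\bigr)\dd t'\Bigr).
\]
\end{lem}

\begin{proof}
For a given source in $L^\infty(0,T;W^{1,q})$, each equation is solved in $C([0,T];W^{1,q})$, by characteristics if its diffusivity vanishes and by the heat semigroup otherwise. After regularization, test the equation for $k\in\{\eta_i,\partial_j\eta_i\}$ with $|k|^{q-2}k$. The diffusion has a favorable sign. Since $q>2$, the terms with $u$ contribute at most $C\|u\|_{W^{2,q}}\|\eta\|_{W^{1,q}}^q$. Moreover, $\|S(\eta)\|_{W^{1,q}}\le CL_S(1+\|\eta\|_{W^{1,q}})$. Hence the Picard iteration in $S$ stays bounded in $W^{1,q}$. It converges in $C([0,T];L^q)$ by the $L^q$-estimate for differences, which also gives uniqueness. Gronwall's lemma yields the bound.
\end{proof}

\section{Local Well-Posedness}\label{sec:local}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
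\emph{Step 1: Existence.} We modify $S$ outside a compact neighborhood $K'\subset\cO$ of $\eta_0(G)$ so that it is globally Lipschitz. After division by $\rho h$, the ice equation reads
\[
\partial_tu-\cA(\D u,\eta)u=F_{\mathrm{ice}}-g\nabla H,\qquad
F_{\mathrm{ice}}=\frac{(\Sigma(\D u)-\frac12\mathrm I)\nabla [P(\eta)]+\tau(\va|_{z=\kappa_2})-\mu\partial_zv|_{z=0}}{\rho h}-u\cdot\nabla u .
\]
The second-order operator $\cA(\D u,\eta)$ has coefficients $P(\eta)\Sigma'(\D u)/(\rho h)$ and is strongly elliptic by \eqref{eq:ell}. For the data under consideration, the coefficients of $\cA_0=\cA(\D u_0,\eta_0)$ lie in a compact subset of $C(G)$.

Consider the linear system formed by the two hydrostatic Stokes problems, the operator $\partial_t-\cA_0$ and \eqref{eq:bc}. By Proposition~\ref{prop:known} and Lemma~\ref{lem:lin}(a), it has maximal regularity on $(0,1)$ with a uniform constant. Let $\bv^*$ be its solution with initial value $\bv_0$ and right-hand side $(f_\atm,f_\ocn,-g\nabla H)$. For $T\le1$, let
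\[
\mathcal K=\{\bv\in\E_T:\bv(0)=\bv_0,\ \|\bv-\bv^*\|_{\E_T}\le1\}.
\]
Uniformly in $T$, this set is bounded in $C([0,T];\cX_\gamma)$. By interpolation, it is bounded in $C^\alpha([0,T];H^{s,q})$ for some $\alpha>0$. For $\bv\in\mathcal K$, let $\eta$ be given by Lemma~\ref{lem:transport}. Uniformly in $d\in[0,D]^2$, $\eta$ is bounded in $W^{1,q}$ and $\partial_t\eta$ in $W^{-1,q}$. After decreasing $\alpha$, $\eta$ is therefore bounded in $C^\alpha([0,T]\times G)$. For small $T$, it takes values in $K'$, and the coefficients of $\cA(\D u,\eta)-\cA_0$ are $O(T^\alpha)$.

Let $\Phi(\bv)-\bv^*$ solve the linear system with zero initial value and right-hand side
\[
\bigl(-B(\va,\va),\ -B(v,v),\ (\cA(\D u,\eta)-\cA_0)u+F_{\mathrm{ice}}\bigr).
\]
By \eqref{eq:emb}, this is $O(T^\alpha+T^{1/p})$ in $L^p(0,T;L^q)$. Thus $\Phi(\mathcal K)\subset\mathcal K$ for small $T$.

If $\bv_n\rightharpoonup\bv$ in $\mathcal K$, then $\bv_n\to\bv$ in $C([0,T];H^{s,q})$. By compactness and the uniqueness in Lemma~\ref{lem:transport}, $\eta_n\to\eta$ uniformly. The right-hand side is affine in $\nabla^2u$ and $\nabla\eta$, so it converges weakly. Since $\mathcal K$ is convex, weakly compact and weakly metrizable, the Schauder--Tychonoff theorem provides a fixed point.

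\emph{Step 2: Differences.} Consider two strong solutions with the same forces and with diffusivities $d^{(1)}$ and $d^{(2)}\in\{d^{(1)},0\}$. Differences are denoted by hats. We test the differences of the equations in \eqref{eq:sys} with $\hat v_\atm$, $\mu\hat v$, $\hat u$ and $\hat\eta$, and put
\[
\cE=\|\hat v_\atm\|_2^2+\mu\|\hat v\|_2^2+\int_G\rho h_1|\hat u|^2+\|\hat\eta\|_2^2 .
\]
The two terms $\mu\int_G\partial_z\hat v|_{z=0}\cdot\hat u$ cancel. By \eqref{eq:ell} and Korn's inequality,
\[
\int_G\hat\sigma:\nabla\hat u\ge c\|\nabla\hat u\|_2^2-C\|\hat\eta\|_2^2 .
\]
On both layers, \eqref{eq:emb} gives
\[
\Bigl|\int B(\hat v,v_2)\cdot\hat v\Bigr|\le\|(\hat v,w(\hat v))\|_{L^\infty_zL^2}\|\nabla v_2\|_{L^2_zL^\infty}\|\hat v\|_2\le C\|\hat v\|_{H^1}\|\hat v\|_2 .
\]
Let $q^*=2q/(q-2)$, so that $H^1(G)\hookrightarrow L^{q^*}(G)$ compactly. Then $\|\hat\tau\|_2\le C\|\hat v_\atm\|_{H^1}$, $\|\dv(\eta_2\otimes\hat u)\|_2\le C\|\hat u\|_{H^1}$, and
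\[
\bigl|\langle\partial_th_1,|\hat u|^2\rangle\bigr|\le C\|\hat u\|_{H^1}\|\hat u\|_{q^*},\qquad
\Bigl|\int_G\hat h\,(\partial_tu_2+g\nabla H)\cdot\hat u\Bigr|\le\|\hat h\|_2\|\partial_tu_2+g\nabla H\|_q\|\hat u\|_{q^*}.
\]
The other convection and source terms are bounded by $C\cE+C\cE^{1/2}\|\hat u\|_{H^1}$. If $d^{(2)}=0$, the diffusion of $h$ contributes $-d_h\int\nabla h_1\cdot\nabla\hat h\le d_h\|\nabla h_2\|_2^2$, and likewise for $a$. Young's inequality now gives
\[
\cE'\le C\bigl(1+\|\partial_tu_2\|_q^2+\|\nabla H\|_q^2\bigr)\cE+C|d^{(1)}-d^{(2)}| .
\]
As $p>2$, Gronwall's lemma yields uniqueness, the Lipschitz dependence and (b). Part (c) follows because the existence time in Step~1 is uniform.
\end{proof}

\section{Global Well-Posedness close to Drifting Equilibria}\label{sec:global}

Throughout this section, the assumptions of Theorem~\ref{thm:global} are in force.

The function $\va(t,x+Vt,z)-V$ solves the unforced atmospheric equations and has mean zero. By Proposition~\ref{prop:known}(a) and \eqref{eq:emb}, its $\E_T$-norm $n(T)$ with weight $\me^{\omega_0t}$ satisfies $n\le C\epsilon+C(\epsilon+n)n$. For small $\epsilon$, it follows that
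\begin{equation}\label{eq:atm}
\|\va(t)-V\|_\gamma+\|\tau_1(t)\|_\infty\le C\epsilon\,\me^{-\omega_0t},\qquad \tau_1:=\tau(\va|_{z=\kappa_2})-\tau(V).
\end{equation}

We pass to the frame moving with velocity $U$ and write again $v$ and $u$ for the deviations from $\bv_V$. With $m=\rho h$, they satisfy
\begin{equation}\label{eq:pert}
\begin{aligned}
\partial_tv-\Delta v+\nH\pi&=-B(v,v)-\tfrac z\ell\,U\cdot\nH v-\tfrac1\ell\,w(v)U=:f,\\
m(\partial_tu+u\cdot\nabla u)&=\dv\sigma+\tau_1-\mu\partial_zv|_{z=0}.
\end{aligned}
\end{equation}
The balance laws and \eqref{eq:bc} keep their form. For $T<t_+$ and a small $\omega>0$, let
\[
N=N(T)=\|\me^{\omega t}(v,u)\|_{\E_T}+\sup_{t\le T}\me^{\omega t}\|(v,u)\|_\gamma+\|\me^{\omega t}\cG(\eta)\|_{(L^p\cap L^\infty)(0,T;L^q)} .
\]

We assume that $N\le\epsilon_1$, where $\epsilon_1$ is chosen after $\omega$. In this section, $o(1)$ refers to $\epsilon_1\to0$ and is uniform in $T$. Since $\int_0^T\|u\|_{W^{2,q}}\dd t\le C_\omega N$, we have
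\begin{equation}\label{eq:boot}
\|\eta(t)\|_{W^{1,q}}\le2(1+M),\qquad \|\eta(t)-\eta_0\|_\infty+\|u(t)\|_{C^1}+\|v(t)\|_{H^{s,q}}=o(1).
\end{equation}
The first bound is Lemma~\ref{lem:transport}. For $d=0$, the bound on $\eta-\eta_0$ follows from $\|\partial_t\eta\|_q\le C\|u\|_{C^1}$ and interpolation. For $d\ne0$, it follows from Poincar\'e's inequality, because the mean of $\eta$ is conserved. In particular, $\eta$ stays in a fixed compact subset of $\cO$.

\subsection{The case without diffusion}

Let $d=0$. The strength $P=P(\eta)$ satisfies
\begin{equation}\label{eq:P}
\partial_tP+u\cdot\nabla P=-\Gamma\dv u,\qquad \Gamma=(1+c_*a)P\simeq1 .
\end{equation}
Let $P^\circ=P-\int_GP$ and $\psi=\nabla\Delta^{-1}P^\circ$. By \eqref{eq:boot} and \eqref{eq:P},
\begin{equation}\label{eq:psi}
\|\psi\|_{H^1}\le C\|P^\circ\|_2,\quad \|\psi\|_{W^{2,q}}\le C\|\nabla P\|_q,\quad \|\partial_t\psi\|_2\le C\|u\|_{H^1},\quad \|\partial_t\psi\|_q\le C\|u\|_{C^1}.
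\end{equation}

We first prove decay in $L^2$.

\begin{lem}\label{lem:low}
If $\omega$ and then $\epsilon_1$ are small, then $\|v\|_2+\|u\|_2+\|P^\circ\|_2\le C\epsilon\,\me^{-2\omega t}$ on $[0,T]$.
\end{lem}

\begin{proof}
Testing \eqref{eq:pert} with $(\mu v,u)$ gives
\[
\frac12\ddt\Bigl(\mu\|v\|_2^2+\int_Gm|u|^2\Bigr)+\mu\|\nabla v\|_2^2+\int_GP\,\Sigma(\D u):\D u
=\frac12\int_GP\dv u-\frac\mu\ell\int_\Omega w\,U\cdot v+\int_G\tau_1\cdot u .
\]
Since $w$ vanishes at both ends of $(-\ell,0)$ and $v$ at the lower end, we have $\|w\|_2\le\frac\ell\pi\|\dvH v\|_2\le\frac\ell\pi\|\nH v\|_2$ and $\|v\|_2\le\frac{2\ell}\pi\|\partial_zv\|_2$. Therefore,
\[
\frac1\ell\Bigl|\int_\Omega w\,U\cdot v\Bigr|\le\frac{R_0}{\pi^2}\|\nabla v\|_2^2 .
\]
Next, put $\cE_P=\frac14\min_{k\in\R}\int_G(P-k)^2/\Gamma\simeq\|P^\circ\|_2^2$. The derivative of the minimizer does not contribute to $\cE_P'$, and the material derivative of $\Gamma$ is $O(|\dv u|)$. So \eqref{eq:P} gives
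\[
\cE_P'=-\frac12\int_GP\dv u+o(1)\|P^\circ\|_2^2 .
\]
By Korn's inequality and $u=v|_{z=0}$, the energy $\cE=\frac\mu2\|v\|_2^2+\frac12\int_Gm|u|^2+\cE_P$ thus satisfies
\begin{equation}\label{eq:en}
\cE'+c\bigl(\|v\|_{H^1}^2+\|u\|_{H^1}^2\bigr)\le o(1)\|P^\circ\|_2^2+C\|\tau_1\|_2^2 .
\end{equation}

To recover dissipation for $P^\circ$, let $I=\int_Gmu\cdot\psi+\mu\int_\Omega v\cdot\chi\psi$. When we differentiate, the ocean pressure drops out since $\overline\chi=0$, and the two boundary terms cancel. We obtain
\begin{align*}
I'={}&\frac12\int_GP\dv\psi+\int_G\bigl((mu\otimes u-P\,\Sigma(\D u)):\nabla\psi+\tau_1\cdot\psi+mu\cdot\partial_t\psi\bigr)\\
&+\mu\int_\Omega\bigl(f\cdot\chi\psi-\nabla v:\nabla(\chi\psi)+v\cdot\chi\partial_t\psi\bigr).
\end{align*}
The first term equals $\frac12\|P^\circ\|_2^2$, and $\|f\|_2\le C\|v\|_{H^1}$. Hence \eqref{eq:psi} yields
\[
I'\ge\tfrac14\|P^\circ\|_2^2-C\bigl(\|v\|_{H^1}^2+\|u\|_{H^1}^2+\|\tau_1\|_2^2\bigr).
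\]
For a small fixed $\alpha>0$ and small $\epsilon_1$, it follows that $\cE-\alpha I\simeq\cE$ and
\[
(\cE-\alpha I)'+c(\cE-\alpha I)\le C\|\tau_1\|_2^2 .
\]
The constant $c$ does not depend on $\omega$, so the claim follows from \eqref{eq:atm}.
\end{proof}

\begin{lem}\label{lem:high}
If $\omega$ and then $\epsilon_1$ are small, then $N\le C\epsilon$, with $C$ independent of $T$ and $\epsilon_1$.
\end{lem}

\begin{proof}
Let $N_0$ be the $L^p(0,T)$-norm of $\me^{\omega t}(\|v\|_{H^{s,q}}+\|u\|_{H^{s,q}}+\|P^\circ\|_q)$. By Ehrling's lemma and Lemma~\ref{lem:low},
\begin{equation}\label{eq:N0}
N_0\le\alpha N+C_\alpha\epsilon\qquad\text{for every }\alpha>0 .
\end{equation}
Let $P_0=\int_GP(\eta_0)$, so that $\|P-P_0\|_\infty=o(1)$. Then
\[
\dv\sigma=Lu-\tfrac12\nabla P+R,\qquad L=\frac{P_0}{2\sqrt\delta}\bigl(e^{-2}\Delta+\nabla\dv\bigr),\qquad \|R\|_q\le o(1)\bigl(\|u\|_{W^{2,q}}+\|\nabla P\|_q\bigr).
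\]
For $\lambda=\sqrt\delta/(P_0(1+e^{-2}))$, we have $\lambda L\psi=\frac12\nabla P$. With $m_0=\rho h_0$, the effective velocity $\tilde u=u-\lambda\psi$ therefore solves
\[
m_0\partial_t\tilde u-L\tilde u=(m_0-m)\partial_t\tilde u+R-mu\cdot\nabla u+\tau_1-\mu\partial_zv|_{z=0}-\lambda m\partial_t\psi .
\]
The functions $m_0$ lie in a compact subset of $C(G)$. We apply Proposition~\ref{prop:known}(b) to $m_0^{-1}L$ and $\me^{\omega t}\tilde u$. The shift produces a term of size $CN_0$. Using \eqref{eq:emb}, \eqref{eq:atm} and \eqref{eq:psi}, we find
\begin{equation}\label{eq:ut}
\|\me^{\omega t}\tilde u\|_{\E_T}\le C(\epsilon+N_0)+o(1)N .
\end{equation}

Since $\dv u=\dv\tilde u+\lambda P^\circ$, differentiating \eqref{eq:P} gives the damped transport equation
\[
(\partial_t+u\cdot\nabla+\lambda\Gamma)\nabla P=-\Gamma\nabla\dv\tilde u-\nabla\Gamma\,\dv u-\textstyle\sum_j\partial_jP\,\nabla u_j .
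\]
By \eqref{eq:boot}, $\nabla\Gamma$ and $\nabla P$ are bounded in $L^q$. Hence
\[
\ddt\|\nabla P\|_q+c\|\nabla P\|_q\le C\bigl(\|\tilde u\|_{W^{2,q}}+\|u\|_{C^1}\bigr).
\]
For $\omega<c$, the norm of $\me^{\omega t}\nabla P$ in $(L^p\cap L^\infty)(0,T;L^q)$ thus obeys a bound of the form \eqref{eq:ut}. By \eqref{eq:psi}, so does $u=\tilde u+\lambda\psi$. By Lemma~\ref{lem:lin}(a) and $\|f\|_q\le C\|v\|_{H^{s,q}}$, so does $v$. Altogether $N\le C(\epsilon+N_0)+o(1)N$, and \eqref{eq:N0} finishes the proof.
\end{proof}

\subsection{The case with diffusion}

\begin{lem}\label{lem:diff}
Lemma~\ref{lem:high} remains true for $d\ne0$.
\end{lem}

\begin{proof}
Let $\eta^*$ be the mean of $\eta$. Let $P^\flat$ be obtained from $P(\eta)$ by replacing each component $\eta_i$ with $d_i>0$ by $\eta_i^*$. We define $P^\circ$ and $\psi$ from $P^\flat$ instead of $P$. If both components diffuse, then $P^\circ=0$ and $\psi=0$. Otherwise, $P^\flat$ is a bi-Lipschitz function of the remaining component $\eta_j$ and satisfies the transport equation in \eqref{eq:P} with $\Gamma=\eta_j\partial P^\flat/\partial\eta_j\simeq1$. In both cases, \eqref{eq:psi} holds with $P^\flat$. Writing $Y=\sum_{d_i>0}|\nabla\eta_i|$, we have
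\[
\|P-P^\flat\|_2\le C\|Y\|_2,\qquad \|\eta-\eta^*\|_2\le C(\|P^\circ\|_2+\|Y\|_2),
\]
\[
|\nabla\eta|\le C(|\nabla P^\flat|+Y),\qquad |\nabla(P-P^\flat)|\le CY+o(1)|\nabla\eta| .
\]

In Lemma~\ref{lem:low}, we take $\cE_P=\sum_i\frac{\partial_iP(\eta^*)}{4\eta_i^*}\|\eta_i-\eta_i^*\|_2^2$, with the weights of \cite[Section~10]{BBH}. Then
\[
\cE_P'+\frac12\int_GP\dv u+c\|Y\|_2^2\le C\int_G|\eta-\eta^*||u||\nabla\eta|\le o(1)\|\eta-\eta^*\|_2\|u\|_{H^1}.
\]
The diffusion of mass adds $\frac12\rho d_h\langle\Delta h,|u|^2\rangle$ to $\cE'$ and $\rho d_h\langle\Delta h,u\cdot\psi\rangle$ to $I'$. These terms are $o(1)(\|u\|_{H^1}^2+\|P^\circ\|_2^2)$, since $\|\nabla h\|_q=o(1)$. Thus \eqref{eq:en} holds with the additional dissipation $c\|Y\|_2^2$, while the lower bound for $I'$ loses at most $C\|Y\|_2^2$. Lemma~\ref{lem:low} follows as before.

For $d_i>0$, the heat semigroup gives
\[
\|\nabla\eta_i(t)\|_q\le C\epsilon\,\me^{-ct}+C\int_0^t\me^{-c(t-t')}(t-t')^{-1/2}\|u(t')\|_{C^1}\dd t' .
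\]
As $p>2$, the norm of $\me^{\omega t}Y$ in $(L^p\cap L^\infty)(0,T;L^q)$ is at most $C(\epsilon+N_0)$. The equation for $\tilde u$ acquires the term $-\frac12\nabla(P-P^\flat)$, which is therefore compatible with \eqref{eq:ut}. The rest of the proof of Lemma~\ref{lem:high} applies with $P^\flat$ in place of $P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
The function $N(T)$ is continuous, and $N(0+)\le C\epsilon$. If $C\epsilon_0<\epsilon_1$, Lemmas~\ref{lem:high} and~\ref{lem:diff} give $N(T)\le C\epsilon$ for all $T<t_+$. By \eqref{eq:atm}, \eqref{eq:boot} and Theorem~\ref{thm:local}(c), $t_+=\infty$. For $d\ne0$, we take $\eta_\infty=\eta^*$. For $d=0$, we have $\|\partial_t\eta\|_q\le C\epsilon\,\me^{-\omega t}$ in the moving frame, so $\eta$ converges in $L^q$ at the stated rate. By \eqref{eq:boot}, the limit lies in $W^{1,q}(G;\cO)$, and $P(\eta_\infty)$ is constant since $\|\nabla P\|_q\to0$.
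\end{proof}

\section{A Boundary Value Problem in Time for Uniaxial Flows}\label{sec:fb}

From now on, the system is unforced, $d=0$ and $\va=0$. We work on the time interval $(-T,0)$ with $T\le1$, and the singularity will form at $t=0$.

\subsection{Lagrangian formulation}

We write $x\in\T$ for the first horizontal coordinate and look for velocities $(u(t,x),0)$ and $(v(t,x,z),0)$ that are odd in $x$, with $\eta=\eta(t,x)$ even. Then $\sigma_{12}=0$, the second components of the equations hold trivially, and $\sigma_{11}=P\phi(u_x)$, where
\[
\phi(\xi)=\frac{(1+e^{-2})\xi}{2\sqrt{\delta+(1+e^{-2})\xi^2}}-\frac12 .
\]
With $\phi_\infty=\frac12(\sqrt{1+e^{-2}}-1)>0$, we have
\begin{equation}\label{eq:phi}
\phi'(\xi)\simeq(1+|\xi|)^{-3},\qquad |\phi''(\xi)|\le C(1+|\xi|)^{-4},\qquad \phi(\xi)=\phi_\infty+O(\xi^{-2})\quad\text{as }\xi\to+\infty .
\end{equation}

Let $J(t,y)>0$ be even in $y\in\T$ with mean $1$. Then $X(t,y)=\int_0^yJ(t,y')\dd y'$ is a diffeomorphism of $\T$. We define
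\begin{equation}\label{eq:lag}
u\circ X=X_t,\qquad \eta\circ X=\eta_*/J .
\end{equation}
The balance laws then hold, and $u_x\circ X=J_t/J$. With $m=\rho h_*$ and $\Pi(J)=P(\eta_*/J)$, the momentum equation becomes
\[
mX_{tt}=\partial_y\bigl[\Pi(J)\phi(J_t/J)\bigr]-\mu J\,(v_z|_{z=0})\circ X .
\]
Both sides are odd, so this equation is equivalent to its derivative in $y$.

Fix $A\in(0,1/8]$, let $\Lambda=(-\partial^2)^{1/2}$ on $\T$, and set
\[
b=-\phi_\infty\Pi'(1+A)>0,\qquad F(J,W)=\Pi(J)\phi(W/J)+bJ .
\]
The differentiated equation is
\begin{equation}\label{eq:J}
mJ_{tt}+\mu\Lambda J_t+bJ_{yy}=\partial_y^2F(J,J_t)-\mu R,\qquad R=\partial_y\bigl[J\,(v_z|_{z=0})\circ X\bigr]-\Lambda J_t .
\end{equation}
Since $b>0$, its left-hand side is elliptic in $(t,y)$. Constants may depend on $A$ but not on $T$, and $o(1)$ now refers to $T\to0$.

\subsection{The singular profile}

Let $\lambda>0$ solve $m\lambda^2+\mu\lambda=b$. Using the principal square root, put
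\[
\zeta=\bigl(1-\me^{2\pi(\lambda t+\mathrm iy)}\bigr)^{1/2},\qquad J^0=1+A-A\re\zeta,\qquad r=(t^2+\sin^2\pi y)^{1/2}.
\]
The power series of $\zeta$ shows that $J^0$ is even, has mean $1$, and is annihilated by the left-hand side of \eqref{eq:J}. Moreover, $|J^0-1|\le A$, $|\zeta|^2\simeq r$, $|\arg\zeta|\le\pi/4$, and $J^0_t=\pi\lambda A\re(\zeta^{-1}-\zeta)$. Hence, for some $r_0>0$,
\begin{equation}\label{eq:J0}
|\partial_{t,y}^\alpha(J^0-1-A)|\le C_\alpha r^{1/2-|\alpha|},\qquad J^0_t\simeq r^{-1/2}\quad\text{where }r\le r_0 .
\end{equation}

Suppose that $|J-J^0|\le\epsilon_1r^{1/2}$ and $|W-J^0_t|\le\epsilon_1r^{-1/2}$ with a small $\epsilon_1$. Then, at $(J,W)$,
\begin{equation}\label{eq:F}
F_W\simeq r^{3/2},\quad |F_J|\le Cr^{1/2},\quad |F_{WW}|\le Cr^2,\quad |F_{JW}|\le Cr^{3/2},\quad |F_{JJ}|\le C .
\end{equation}
For $r\ge r_0$, this is clear. For $r\le r_0$, it follows from $W\simeq r^{-1/2}$ and \eqref{eq:phi}, where we use
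\[
F_J=\Pi'(J)(\phi-\phi_\infty)+\phi_\infty\bigl(\Pi'(J)-\Pi'(1+A)\bigr)-\Pi(J)\phi'\,W/J^2 .
\]
In particular, the viscosity $\nu^0=F_W(J^0,J^0_t)$ of the profile satisfies
\begin{equation}\label{eq:nu0}
\nu^0\simeq r^{3/2},\qquad |\nabla_{t,y}\nu^0|\le Cr^{1/2}.
\end{equation}

\subsection{The linearized operator}

The profile leaves an error of size $r^{-1}$ in \eqref{eq:J}, which just fails to be square integrable. For $\beta\in(0,1/20]$, we therefore use the norm
\[
\|f\|_*=\||t|^\beta f\|_{L^2((-T,0)\times\T)} .
\]
Let $L^2_*$ be the space of even functions with mean zero in $y$ and $\|f\|_*<\infty$. Hardy's and H\"older's inequalities give
\begin{equation}\label{eq:hardy}
\|f/t\|_*\le4\|f_t\|_*\quad\text{if }f(0)=0,\qquad \|f\|_*\le2T\|f_t\|_*\quad\text{if }f(-T)=0 .
\end{equation}
We consider coefficients $\nu$ on $[-T,0)\times\T$ with
\begin{equation}\label{eq:nu}
0<\nu\le C_0,\qquad |\nabla_{t,y}\nu|\le C_0\nu^{1/3},
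\end{equation}
and the operator
\[
\cL_\nu Z=mZ_{tt}+\mu\Lambda Z_t+bZ_{yy}-(\nu Z_{ty})_y .
\]
It acts on the Hilbert space $\cZ_\nu$ of even functions with mean zero such that
\[
\|Z\|_\nu^2:=\|Z_{tt}\|_*^2+\|Z_{ty}\|_*^2+\|Z_{yy}\|_*^2+\|\nu Z_{tyy}\|_*^2<\infty,\qquad Z_t(-T)=0,\qquad Z(0)=0 .
\]

\begin{lem}\label{lem:small}
With $C$ depending only on $C_0$, every $Z\in\cZ_\nu$ satisfies
\[
\|\nu Z_{yy}/t\|_*\le C\|Z\|_\nu,\qquad \|\nu^{1/3}Z_{yy}\|_*+\|\nu^{1/3}Z_{ty}\|_*\le CT^{1/3}\|Z\|_\nu .
\]
\end{lem}

\begin{proof}
The first bound is \eqref{eq:hardy} for $f=\nu Z_{yy}$. It implies $\|\nu Z_{yy}\|_*\le CT\|Z\|_\nu$. Integration by parts in $y$ and \eqref{eq:hardy} give
\[
\|\nu^{1/2}Z_{ty}\|_*^2\le\|Z_t\|_*\|(\nu Z_{ty})_y\|_*\le CT\|Z\|_\nu^2 .
\]
The second bound follows by H\"older's inequality.
\end{proof}

The next result is the core of the construction.

\begin{prop}\label{prop:fb}
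There is $\beta\in(0,1/20]$ such that, for all small $T$, the operator $\cL_{\nu^0}\colon\cZ_{\nu^0}\to L^2_*$ has a linear right inverse whose norm is bounded independently of $T$.
\end{prop}

\begin{proof}
\emph{Step 1: A priori estimate.} Let $\nu$ satisfy \eqref{eq:nu} and $\inf\nu>0$, which justifies the integrations by parts below. Let $Z\in\cZ_\nu$, $W=Z_t$ and $f=\cL_\nu Z$. The constants in this step are independent of $\beta$, $T$ and $\inf\nu$. We start from
\begin{equation}\label{eq:par}
\ddt\int_\T\nu W_y^2=\int_\T\nu_tW_y^2-2\int_\T W_t(\nu W_y)_y .
\end{equation}
Since $W(-T)=0$ and $|t|^{2\beta}$ is decreasing, this gives $-2\langle W_t,(\nu W_y)_y\rangle_*\ge-C\|W_y\|_*^2$. Squaring the identity $mW_t-(\nu W_y)_y=f-\mu\Lambda W-bZ_{yy}$, we deduce
\begin{equation}\label{eq:a1}
\|Z\|_\nu\le C\bigl(\|f\|_*+\|W_y\|_*+\|Z_{yy}\|_*\bigr).
\end{equation}

Now we test the equation with $|t|^{2\beta}Z_{yy}$ and integrate by parts. Because $Z(0)=0$ and $W(-T)=0$, every boundary term vanishes or is nonnegative. More precisely,
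\begin{align*}
\langle W_t,Z_{yy}\rangle_*&=\|W_y\|_*^2+2\beta\langle W_y,Z_y/t\rangle_*,\\
\langle\Lambda W,Z_{yy}\rangle_*&=-\frac12\int_{-T}^0|t|^{2\beta}\ddt\|\Lambda^{3/2}Z\|_2^2\dd t\ge-\beta\|Z_y/t\|_*\|Z_{yy}\|_*,\\
-\langle(\nu W_y)_y,Z_{yy}\rangle_*&\ge-\bigl(\beta\|\nu Z_{yy}/t\|_*+\|\nu_tZ_{yy}\|_*+\|\nu_yW_y\|_*\bigr)\|Z_{yy}\|_* .
\end{align*}
By \eqref{eq:hardy}, \eqref{eq:nu} and Lemma~\ref{lem:small}, it follows that
\[
m\|W_y\|_*^2+b\|Z_{yy}\|_*^2\le\|f\|_*\|Z\|_\nu+C(\beta+T^{1/3})\|Z\|_\nu^2 .
\]
Together with \eqref{eq:a1}, this yields $\|Z\|_\nu\le C\|f\|_*$ for small $\beta$ and $T$.

\emph{Step 2: Solvability.} For $\alpha\in(0,1]$ and $\vartheta\in[0,1]$, the coefficients $\alpha+\vartheta\nu^0$ satisfy \eqref{eq:nu} with a common constant, by \eqref{eq:nu0}. For fixed $\alpha$, they define the same space. If $\vartheta=0$, each Fourier mode gives a two-point boundary value problem for an ordinary differential equation. By Step~1 it has at most one solution, so it is solvable. The range of $\cL_\alpha$ is thus dense, and it is closed by Step~1. The method of continuity shows that $\cL_{\alpha+\nu^0}$ is invertible. The inverses are bounded from $L^2_*$ to $\cZ_{\nu^0}$, uniformly in $\alpha$. Any limit point for $\alpha\to0$ in the weak operator topology is a right inverse of $\cL_{\nu^0}$.
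\end{proof}

\section{Blow-Up in Finite Time}\label{sec:blowup}

We fix $\beta$ as in Proposition~\ref{prop:fb}, write $\nu=\nu^0$, and let $\mathcal B$ be the closed unit ball of $\cZ_\nu$. We look for a solution $J=J^0+Z$ of \eqref{eq:J} with $Z\in\mathcal B$. All estimates below are uniform on $\mathcal B$.

\subsection{Estimates of the correction}

\begin{lem}\label{lem:ball}
For $Z\in\mathcal B$, we have
\begin{gather}
|Z_t|\le o(1)r^{-1/2},\qquad |Z|\le o(1)r^{1/2},\qquad \sup_t\|Z_y\|_2=o(1),\label{eq:b1}\\
\|r^{1/2}Z_{yy}\|_*+\|r^{1/4}Z_{ty}\|_*+\|Z_y^2\|_*+\|r^2Z_{ty}^2\|_*=o(1).\label{eq:b2}
\end{gather}
\end{lem}

\begin{proof}
Let $W=Z_t$. Integrating \eqref{eq:par} over $(-T,t)$ gives $\|r^{3/4}W_y(t)\|_2\le C|t|^{-\beta}$. Fix $(t,y)$, let $r_1=r(t,y)$, and let $I$ be the interval of length $r_1/\pi$ centered at $y$. Then $r\ge r_1/2$ on $[-T,t]\times I$. For $-T\le t_1<t_2\le t$ with $|t_1|\le2|t_2|$, the difference $k=W(t_2)-W(t_1)$ satisfies
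\[
\|k\|_2\le C|t_1|^{1/2-\beta},\qquad \|k_y\|_{L^2(I)}\le Cr_1^{-3/4}|t_1|^{-\beta}.
\]
Consequently,
\[
|k(y)|^2\le Cr_1^{-1}\|k\|_2^2+2\|k\|_2\|k_y\|_{L^2(I)}\le Cr_1^{-1}|t_1|^{1/2-2\beta}.
\]
We sum over a dyadic partition of $[-T,t]$ and use $W(-T)=0$. This gives $|W(t,y)|\le CT^{1/4-\beta}r_1^{-1/2}$. The other two bounds in \eqref{eq:b1} follow from $Z(t)=-\int_t^0W\dd t'$.

The first two terms in \eqref{eq:b2} are controlled by Lemma~\ref{lem:small} and H\"older's inequality. For the other two, integration by parts in $y$ gives $\|Z_y^2\|_2\le3\|Z\|_\infty\|Z_{yy}\|_2$ and
\[
\int_\T r^4W_y^4\le C\|r^{1/2}W\|_\infty\|r^2W_y^2\|_2\bigl(\|r^{3/2}W_{yy}\|_2+\|r^{1/2}W_y\|_2\bigr).
\]
It remains to insert \eqref{eq:b1}.
\end{proof}

For small $T$, we thus have $3/4\le J\le5/4$, the function $J(t)$ is bounded in $C^{1/2}(\T)$, and \eqref{eq:F} applies to $(J,J_t)$. Let $u$ be given by \eqref{eq:lag}. The strain rate $\varkappa=J_t/J=u_x\circ X$ satisfies $|\varkappa|\le Cr^{-1/2}$. In particular,
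\begin{equation}\label{eq:ux}
\sup_t\bigl(\|u\|_\infty+\|u_x\|_{3/2}\bigr)\le C,\qquad \|u_x\|_{L^2((-T,0)\times\T)}=o(1).
\end{equation}

Define $\theta>1$ by $1/\theta=1-\beta/2$, and put
\[
\Xi(t)=|t|^{-(1+\beta)/2}+\|r^{1/4}Z_{ty}(t)\|_2+\|Z_y(t)^2\|_2 .
\]
We have $|\varkappa_y|\le C(r^{-3/2}+|Z_{ty}|+r^{-1/2}|Z_y|)$ and $|\varkappa_t|\le C(r^{-3/2}+|Z_{tt}|)$. So H\"older's inequality and \eqref{eq:b2} give
\begin{equation}\label{eq:Xi}
\|\varkappa_y\|_\theta+\|\varkappa\|_4^2+\|J_y\|_4^2\le C\,\Xi,\qquad \||t|^\beta\Xi\|_{L^2(-T,0)}=o(1).
\end{equation}
Furthermore, $u_{xx}\circ X=\varkappa_y/J$ and $u_{xt}\circ X=\varkappa_t-X_t\varkappa_y/J$. Since $W^{1,\theta}(\T)\hookrightarrow H^{1/2}(\T)$ and $|t|^{-\beta}\in L^{18}(-1,0)$, we infer that
\begin{equation}\label{eq:Theta}
\Theta:=\|u\|_{H^{3/2}}+\|u_t\|_{H^{1/2}}\le C(\Xi+\|Z_{tt}\|_2),\qquad \|\Theta\|_{L^{9/5}(-T,0)}=o(1).
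\end{equation}

Finally, let $t_0<0$. On $(-T,t_0)$, the weights are bounded below. There, $J$ is bounded in $H^1_tH^2_y$ and $J_t$ in $H^1_tL^2_y\cap L^2_tH^2_y$. Hence $u$ and $\eta$ are bounded in $C([-T,t_0];H^2(\T))$, and $\Theta$ in $L^2(-T,t_0)$.

\subsection{The response of the ocean}

For uniaxial flows, the hydrostatic Dirichlet operator of \cite[Section~7]{BBH} is explicit. For $k\in2\pi\mathbb N$, let
\[
E_k(z)=\frac{\sinh k(z+\ell)}{\sinh k\ell}-c_k\Bigl(1-\frac{\cosh k(z+\ell/2)}{\cosh(k\ell/2)}\Bigr),\qquad c_k=\frac{\tanh(k\ell/2)}{k\ell-2\tanh(k\ell/2)}=O(k^{-1}).
\]
Then $E_k(0)=1$, $E_k(-\ell)=0$, $\overline{E_k}=0$, and $E_k''-k^2E_k$ is constant. Moreover,
\begin{equation}\label{eq:Ek}
\|E_k^{(j)}\|_2\le Ck^{j-1/2},\quad \|E_k^{(j)}\|_\infty\le Ck^j\quad(j\le2),\qquad E_k'(0)=k+O(1).
\end{equation}
For $u=\sum u_k\sin kx$, put $Eu=\sum u_kE_k(z)\sin kx$. Then $\Delta Eu$ is odd and independent of $z$, so it is a pressure gradient.

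\begin{lem}\label{lem:ocean}
For small $T$ and $Z\in\mathcal B$, the unforced ocean equations with $v|_{z=0}=u$, $v|_{z=-\ell}=0$ and $v(-T)=Eu(-T)$ have an odd uniaxial solution $v$ on $[-T,0)$ such that
\[
n:=v_z|_{z=0}-\Lambda u\qquad\text{satisfies}\qquad \|n\|_{L^2(-T,0;H^1(\T))}=o(1).
\]
On $(-T,t_0)$ with $t_0<0$, the solution is bounded in $H^1_tL^2\cap L^2_tH^2$, and $v$ and $w(v)$ are bounded functions.
\end{lem}

\begin{proof}
Let $[v]=\|\Lambda^{2/3}\nabla v\|_2$, where $\Lambda$ acts in $x$. For odd $v$ vanishing at the bottom, $[v]$ controls $v$ and $w(v)$ in $L^\infty_zH^{2/3}(\T)$. Since $H^{2/3}(\T)$ is an algebra,
\[
\|\Lambda^{2/3}B(v,\tilde v)\|_2\le C[v][\tilde v].
\]
By \eqref{eq:Ek}, \eqref{eq:ux} and $W^{1,3/2}(\T)\hookrightarrow H^{5/6}(\T)$,
\[
[Eu]^2\le C\|u\|_{H^{7/6}}^2\le C\|u\|_{H^{5/6}}\|u\|_{H^{3/2}}\le C\Theta,\qquad \|\Lambda^{2/3}Eu_t\|_2\le C\Theta .
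\]

We look for $v=Eu+v'$ with
\[
v'(t)=\int_{-T}^t\me^{(t-t')\cP\Delta}\cP f(t')\dd t',\qquad f=-Eu_t-B(v,v).
\]
The Dirichlet semigroup preserves the symmetries, commutes with $\Lambda$, and maps $L^2_{\overline\sigma}$ to $H^j$ with norm $O(t^{-j/2})$ for $j\in[0,2]$. Young's convolution inequality therefore gives
\[
\|[v']\|_{L^4_t}+\|\Lambda^{2/3}v'\|_{L^2_tH^{11/6}}\le C\|\Lambda^{2/3}f\|_{L^{9/5}_tL^2}\le C\bigl(\|\Theta\|_{L^{9/5}_t}+\|[v']\|_{L^4_t}^2\bigr).
\]
Here we used $t^{-1/2}\in L^{36/25}(0,1)$ and $t^{-11/12}\in L^{18/17}(0,1)$. The same estimate applies to differences, and $\|[Eu]\|_{L^{18/5}_t}=o(1)$ by \eqref{eq:Theta}. Hence the contraction principle gives a unique solution in a small fixed ball $\|[v']\|_{L^4_t}\le\epsilon_2$, and both norms of $v'$ above are $o(1)$.

By the trace theorem, $\Lambda^{2/3}v'_z|_{z=0}$ is $o(1)$ in $L^2_tH^{1/3}$, so $v'_z|_{z=0}$ is $o(1)$ in $L^2_tH^1$. The same holds for $(Eu)_z|_{z=0}-\Lambda u$, by \eqref{eq:Ek} and \eqref{eq:ux}.

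On $(-T,t_0)$, the function $\Lambda^{2/3}f$ is bounded in $L^2_tL^2$. By maximal regularity, $\Lambda^{2/3}v'$ is bounded in $H^1_tL^2\cap L^2_tH^2$. Since $u$ is bounded in $H^2(\T)$ there, $[v]$ is bounded in time. This proves the last assertion.
\end{proof}

\subsection{Estimates of the nonlinearity}

With $v$ from Lemma~\ref{lem:ocean}, equation \eqref{eq:J} becomes
\[
\cL_\nu Z=\cN(Z):=\partial_y^2F(J,J_t)-(\nu Z_{ty})_y-\mu R .
\]
The right-hand side is even and has mean zero.

\begin{lem}\label{lem:N}
We have $\sup_{Z\in\mathcal B}\|\cN(Z)\|_*=o(1)$. For small $T$, the map $\cN\colon\mathcal B\to L^2_*$ is weakly sequentially continuous.
\end{lem}

\begin{proof}
\emph{Step 1: The stress.} By the chain rule,
\[
\partial_y^2F(J,J_t)=F_WJ_{tyy}+F_JJ_{yy}+F_{WW}J_{ty}^2+2F_{JW}J_yJ_{ty}+F_{JJ}J_y^2 .
\]
From \eqref{eq:F} and \eqref{eq:b1}, we get $|F_W(J,J_t)-\nu|\le C(r^{3/2}|Z|+r^2|Z_t|)\le o(1)\nu$. Together with \eqref{eq:J0}, \eqref{eq:F} and \eqref{eq:nu0}, this gives
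\[
|\partial_y^2F(J,J_t)-(\nu Z_{ty})_y|\le o(1)|\nu Z_{tyy}|+C\bigl(r^{-1}+r^{1/2}|Z_{yy}|+r^{1/2}|Z_{ty}|+Z_y^2+r^2Z_{ty}^2\bigr).
\]
Since $\|r^{-1}\|_*\le CT^\beta$, the norm of the right-hand side is $o(1)$ by \eqref{eq:b2}.

\emph{Step 2: The drag.} Write $\Lambda=\cH\partial$, where $\cH$ is the Hilbert transform with kernel $\cot\pi(x-x')$. We insert $v_z|_{z=0}=\Lambda u+n$ and $J_t=J\varkappa$ into $R$, and change variables in $\cH u_{xx}$. This leads to
\[
R=J_y\,(\cH u_x)\circ X-\cH(J_y\varkappa)+\int_\T K(y,y')\varkappa_y(y')\dd y'+J_y\,n\circ X+J^2\,n_x\circ X,
\]
where
\[
K(y,y')=J(y)^2\cot\pi\bigl(X(y)-X(y')\bigr)-J(y')\cot\pi(y-y').
\]
As $J$ is bounded in $C^{1/2}$, we have $|K(y,y')|\le C|y-y'|^{-1/2}$ for $|y-y'|\le1/2$. Since $\theta>1$, this kernel maps $L^\theta$ to $L^2$ by Young's inequality. The operator $\cH$ is bounded on $L^2$ and $L^4$, and $\|J_y\|_2\le C|t|^{-\beta}$ by \eqref{eq:J0} and \eqref{eq:b1}. Hence
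\[
\|R\|_2\le C\bigl(\|J_y\|_4\|\varkappa\|_4+\|\varkappa_y\|_\theta+|t|^{-\beta}\|n\|_{H^1}\bigr).
\]
By \eqref{eq:Xi} and Lemma~\ref{lem:ocean}, $\|R\|_*=o(1)$.

\emph{Step 3: Continuity.} Let $Z_j\rightharpoonup Z$ in $\mathcal B$, and let $t_0<0$. By compactness, $J_j$ and $\partial_tJ_j$ converge uniformly on $[-T,t_0]\times\T$. So do $F(J_j,\partial_tJ_j)$, $X_j^{-1}$ and $u_j$. A subsequence of the ocean velocities $v_j$ converges weakly in $H^1_tL^2\cap L^2_tH^2$ and strongly in $L^2_tH^1$, on every such interval. The limit solves the ocean problem for $u$, and its difference from $Eu$ lies in the ball used in Lemma~\ref{lem:ocean}. It therefore equals $v$, and $\partial_zv_j|_{z=0}\rightharpoonup v_z|_{z=0}$ locally in $L^2$. Consequently, $\cN(Z_j)\to\cN(Z)$ in the sense of distributions. The sequence is bounded in $L^2_*$, so it converges weakly.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blowup}]
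Let $T$ be small. By Proposition~\ref{prop:fb} and Lemma~\ref{lem:N}, the composition of $\cN$ with the right inverse of $\cL_\nu$ is a weakly continuous self-map of $\mathcal B$. The Schauder--Tychonoff theorem gives a fixed point $Z$. Then $J=J^0+Z$ solves \eqref{eq:J}, and \eqref{eq:lag} and Lemma~\ref{lem:ocean} define a solution $(v,u,\eta)$ of the unforced system on $[-T,0)$.

We first examine its values at $t=-T$. There, $J\in H^2(\T)$, and $J_t=J^0_t$ is smooth. Thus $\eta_0\in H^2(\T)\subset C^1$ and $u_0\in H^3(\T)\subset C^2$. By \eqref{eq:Ek}, also $v_0=Eu_0\in C^2$. Hence $\bv_0\in\cX_1$ for every $q$. With $C$ independent of $A\le1/8$, the explicit formulas give
\[
|J^0_t|\le CA|\sin\pi y|^{-1/2},\qquad \|J^0(t)-1\|_{C^{1/2}}\le CA .
\]
In view of \eqref{eq:b1} and $\|Eu_0\|_{H^1}\le C\|u_0\|_{H^{1/2}}\le C\|\partial_xu_0\|_{3/2}$, it follows that
\[
\|v_0\|_{H^1}+\|u_0\|_{C^{1/2}}+\sup_{t<0}\|\eta(t)-\eta_*\|_{C^{1/2}}\le CA+o(1).
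\]
We choose $A$ and then $T<\epsilon$ so small that this is less than $\epsilon$ and that $\eta$ stays in a compact subset of $\cO$.

Next, we show that the solution is strong on $[-T,t_0]$ for each $t_0<0$. There, $(v,u)\in H^1_tL^2\cap L^2_tH^2$ solves the linear system of Lemma~\ref{lem:lin}(b) with $f=0$ and
\[
\cA=\frac{P\phi'(u_x)}{\rho h}\Delta,\qquad b_1=(v,0,w(v)),\qquad b_2=\frac\mu{\rho h},\qquad f'=\Bigl(\frac{P_x\phi(u_x)}{\rho h}-uu_x,\,0\Bigr).
\]
The coefficient of $\cA$ is continuous and positive, and $b_1$, $b_2$ and $f'$ are bounded. For all $p,q$ as in \eqref{eq:pq}, that lemma provides a solution with maximal $L^p$-$L^q$-regularity. By the uniqueness for $p=q=2$, it coincides with $(v,u)$. Since $\eta\in C([-T,t_0];H^2(\T))$, we have found the unique strong solution of Theorem~\ref{thm:local}.

Finally, \eqref{eq:J0} and \eqref{eq:b1} give $|\varkappa|\le C|t|^{-1/2}$ and $\varkappa(t,0)\ge c|t|^{-1/2}$. Therefore, $\|\nabla u(t)\|_\infty\simeq|t|^{-1/2}$. As $\cX_\gamma$ controls $\|u\|_{C^1}$, the solution cannot be continued to $t=0$. A shift of time by $T$ completes the proof.
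\end{proof}

\end{document}
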